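\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ok}{\mathcal{O}_K}
\newcommand{\oc}{\mathcal{O}_C}
\newcommand{\gs}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rH}{\mathrm{H}}
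\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ainf}{A_{\mathrm{inf}}}
\newcommand{\obar}{\overline{\mathcal{O}}_{\Delta}[1/p]}
\newcommand{\site}{(\ok)_{\Delta,\ast}}
\newcommand{\psite}{(\ok)^{\mathrm{perf}}_{\Delta,\ast}}
\newcommand{\dl}{\delta_{\log}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{Hodge--Tate crystals and Sen's operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F30, 11S25}

\begin{abstract}
Let $K$ be a $p$-adic field. Gao, Min and Wang proved that rational Hodge--Tate crystals on the absolute (log-) prismatic site of $\ok$ are equivalent to (log-) nearly Hodge--Tate representations, compatibly with cohomology. We give a short proof that treats the two sites together. The Galois action attached to a crystal is a matrix power of the cocycle of $\ker\theta/(\ker\theta)^2$, and one change of basis turns it into a power of the cyclotomic character. No stacks, auxiliary period rings or locally analytic vectors are used.
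\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The prismatic site of Bhatt--Scholze \cite{BS22} and its logarithmic version \cite{Kos} carry crystals with several kinds of coefficients. For the ring of integers of a $p$-adic field, the crystals with rational Hodge--Tate coefficients correspond to the $C$-representations whose Sen weights are close to integers. This is the main theorem of Gao--Min--Wang \cite{GMW}, who prove it by developing a Sen theory over the Kummer tower. Ansch\"utz--Heuer--Le Bras \cite{AHLB} prove the non-logarithmic case using the Hodge--Tate stack and a new period ring. The purpose of this paper is to deduce the whole theorem directly from the foundations of the prismatic site and the classical results of Tate and Sen.

\begin{notation}
Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Fix a uniformizer $\pi$, with Eisenstein polynomial $E\in\rW(k)[u]$. Let $C$ be the completion of $\overline K$, let $\fm$ be the maximal ideal of $\mathcal O_{\overline K}$, and let $\chi$ be the cyclotomic character of $G_K=\Gal(\overline K/K)$. Throughout, $\ast\in\{\emptyset,\log\}$ and
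\[
a=\begin{cases}E'(\pi)&\text{if }\ast=\emptyset,\\ \pi E'(\pi)&\text{if }\ast=\log.\end{cases}
\]
(The constant $a$ of \cite{GMW} has the opposite sign.)
\end{notation}

\begin{notation}
An object of $(\ok)_\Delta$ is a bounded prism $(A,I)$ with a map $\ok\to\overline A:=A/I$. An object of $(\ok)_{\Delta,\log}$ has in addition an integral log structure $\alpha\colon M_A\to\mathcal O_{\Spf A}$ with a $\dl$-structure, whose restriction to $\Spf\overline A$ is identified with the log structure given by $\bN\to\ok$, $1\mapsto\pi$. This is the site of \cite{DL,MW22,GMW}. Both sites have the flat topology. The subsite $\psite$ consists of the objects whose underlying prism is perfect. We denote an object by its ring $A$, and write morphisms in the direction of ring maps.
\end{notation}

\begin{defn}
For any of these four sites $\cS$, put
\[\Vect(\cS):=\Vect(\cS,\obar)=\varprojlim_{A\in\cS}\Vect(\overline A[1/p]).\]
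Its objects are the \emph{rational Hodge--Tate crystals}, or simply \emph{crystals}. Thus a crystal $\bM$ is a family of finite projective $\overline A[1/p]$-modules $\bM(A)$ compatible with base change. A sequence of crystals is \emph{exact} if it is exact as a sequence of sheaves.
\end{defn}

\subsection{The classification theorem}

Let $\Rep_{G_K}(C)$ be the category of finite dimensional $C$-vector spaces $W$ with a continuous semilinear $G_K$-action. The eigenvalues of the Sen operator $\Theta_W\colon W\to W$ are the Sen weights of $W$; the weight of $C(1)$ is $1$.

\begin{defn}
Call $W$ \emph{nearly Hodge--Tate} (for $\ast=\emptyset$), resp.\ \emph{log-nearly Hodge--Tate} (for $\ast=\log$), if its Sen weights lie in $\bZ+a^{-1}\fm$. Such $W$ form a full subcategory $\Rep^{\ast\text{-}\mathrm{nHT}}_{G_K}(C)$.
\end{defn}

\begin{notation}
Fix a compatible system $\pi^\flat\in\oc^\flat$ of $p$-power roots of $\pi$. The \emph{Breuil--Kisin prism} is $(\gs,(E))$, where $\gs=\rW(k)[[u]]$ and $\delta(u)=0$. The \emph{Fontaine prism} is $(\ainf,\ker\theta)$, where $\ainf=\rW(\oc^\flat)$. For $\ast=\log$ they are given the charts $1\mapsto u$ and $1\mapsto[\pi^\flat]$, with $\dl(1)=0$. There is a morphism $\iota\colon\gs\to\ainf$ with $\iota(u)=[\pi^\flat]$. The group $G_K$ acts on the object $\ainf$; in the log case $g$ multiplies the generator of the chart by $[g(\pi^\flat)/\pi^\flat]$. For a crystal $\bM$ we obtain a semilinear action of $G_K$ on the $C$-vector space
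\[W(\bM):=\bM(\ainf).\]
\end{notation}

\begin{theorem}[{\cite{GMW}}]\label{main}
\leavevmode
\begin{enumerate}
\item The functors $\bM\mapsto W(\bM)$ are the vertical arrows of a commutative diagram of tensor functors
\[
\begin{tikzcd}[column sep=small]
\Vect((\ok)_\Delta)\arrow[r,hook]\arrow[d,"\simeq"]&
\Vect((\ok)_{\Delta,\log})\arrow[r,hook]\arrow[d,"\simeq"]&
\Vect((\ok)^{\mathrm{perf}}_{\Delta,\log})\arrow[d,"\simeq"]&
\Vect((\ok)^{\mathrm{perf}}_{\Delta})\arrow[l,"\simeq"']\arrow[d,"\simeq"]\\
\Rep^{\mathrm{nHT}}_{G_K}(C)\arrow[r,hook]&
\Rep^{\log\text{-}\mathrm{nHT}}_{G_K}(C)\arrow[r,hook]&
\Rep_{G_K}(C)&
\Rep_{G_K}(C).\arrow[l,"="']
\end{tikzcd}
\]
The hooked arrows are fully faithful. The vertical arrows are equivalences, and they and their quasi-inverses are exact.
\item For $\bM\in\Vect(\site)$ there is a $K$-linear quasi-isomorphism, natural in $\bM$,
\[\RG(\site,\bM)\simeq\RG(G_K,W(\bM)).\]
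\end{enumerate}
\end{theorem}

\subsection{One coordinate and one cocycle}

On the self-product of $\gs$ we use the coordinate $T=E(u_1)/E(u_0)$. In this coordinate the cocycle condition on a stratification says that a matrix $F(T)$ is multiplicative, so $F(T)=T^\Theta$ for a matrix $\Theta$ over $K$. This series has the required convergence exactly when the eigenvalues of $\Theta$ lie in $\bZ+a^{-1}\fm$.

At the point of the self-product given by $g\in G_K$, the function $T$ takes the value $\eta(g)$, where $\eta$ is the cocycle of $\ker\theta/(\ker\theta)^2$ in the basis $E([\pi^\flat])$. Hence $g$ acts on $W(\bM)$ by the matrix $\eta(g)^\Theta$. After inverting $p$, the module $\ker\theta/(\ker\theta)^2$ is $C(1)$, so
\[\eta(g)=\chi(g)\,g(z)/z\qquad\text{for some }z\in C^\times.\]
Choose $z_0\in\overline K$ very close to $z$, and change basis by $(z/z_0)^{-\Theta}$. An open subgroup of $G_K$ then acts by $\chi(g)^\Theta$, which says that $\Theta$ is the Sen operator.

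The equivalence now follows from Sen's theorems. It also gives the comparison of cohomology in degrees $0$ and $1$, because these groups are $\Hom$ and $\Ext^1$. In higher degrees both sides vanish.

\subsection{Relation to earlier work}

\begin{remark}
We compare the argument with the two known proofs.
\begin{enumerate}
\item The proof in \cite{GMW} builds on \cite{MW21,Gao}. It identifies $\Theta$ with the Sen operator through locally analytic vectors and a Sen theory over the Kummer tower. It kills higher prismatic cohomology by a long computation with multi-indices, and it determines the rings $\gs^n/E$ by reduction to a result of Tian \cite{Tia23} on relative prismatic sites. These three steps are replaced here by Proposition \ref{senop}, Proposition \ref{vanishing}, and Step 2 of Proposition \ref{pd}.
\item The proof in \cite{AHLB}, for $\ast=\emptyset$, starts from the presentation of the Hodge--Tate stack of $\ok$ as a classifying stack, due to Bhatt--Lurie \cite{BLa,BLb}. It then computes the Galois cohomology of an infinite dimensional period ring $B_{\mathrm{en}}$. We need neither step, and the logarithmic case comes at the same time.
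\end{enumerate}
Those papers contain more than Theorem \ref{main}: for instance, \cite{AHLB} treats perfect complexes, and the Kummer Sen theory of \cite{GMW} applies to all $C$-representations. The two methods are combined in the relative setting in \cite{GMW24}. We do not reprove these further results.
\end{remark}

\begin{remark}
Several steps below are borrowed, although we prove them all.
\begin{enumerate}
\item The classification of crystals by one endomorphism is due to \cite{BLa,BLb,MW21,GMW,AHLB}. Step 1 of Proposition \ref{pd} is the computation of \cite[\S2]{GMW}. The deduction of Theorem \ref{equiv} from Sen's theorems follows \cite{Gao,GMW}.
\item The derivation in Proposition \ref{vanishing} is the operator on the regular representation used in \cite[\S3.5]{BLa} and \cite[\S2.2]{AHLB}. We apply it to the \v Cech complex, as in the crystalline Poincar\'e lemma.
\item A relation between the prismatic cocycle and $\chi$, like \eqref{eta}, lies behind the comparison of $B_{\mathrm{en}}$ with Colmez's ring $B_{\mathrm{Sen}}$ in \cite{AHLB}. Approximating a period by an algebraic number is a device of Berger--Colmez \cite[\S4]{BC16}.
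\item Normalizing the log structure of a perfect prism by a Teichm\"uller lift is from \cite{MW22}. Since $p$ is inverted, we need only an easy case of the uniqueness result proved there.
\end{enumerate}
As far as we know, the proof of Proposition \ref{senop} by a change of basis and the use of Galois points in Proposition \ref{pd} are new.
\end{remark}

\subsection{Structure of the paper}
In \S\ref{secBK} we determine the self-products of $\gs$ modulo $E$. In \S\ref{secstrat} we classify crystals by endomorphisms and bound their cohomological dimension. The perfect sites are treated in \S\ref{secperf}. In \S\ref{secsen} we identify the Sen operator and finish the proof of Theorem \ref{main}.

\section{Self-products of the Breuil--Kisin prism}\label{secBK}

In this section we describe the \v Cech nerve of $\gs$ modulo $E$, for both values of $\ast$ at once.

\subsection{Foundations}
We use the following standard facts.
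\begin{enumerate}
\item[(F1)] On a log prism one has $\delta(\alpha(m))=\alpha(m)^p\dl(m)$ and
\[\dl(mm')=\dl(m)+\dl(m')+p\,\dl(m)\dl(m'),\]
and $\dl(w)=\delta(w)/w^p$ for a unit $w$. For $A\in(\ok)_{\Delta,\log}$, the global sections of $M_A$ lifting the section $\pi$ form a torsor under $1+I$, and each of them defines a chart $\bN\to M_A$. See \cite[Definition 2.2, Lemma 3.8]{Kos} and \cite[Lemma 2.1]{DLMS}.
\item[(F2)] Let $P$ be the $(p,E)$-completion of $\gs[v_1,\dots,v_n]$, with any $\delta$-structure extending that of $\gs$. The $(p,E)$-completed $\delta$-algebra $P\{v_1/E,\dots,v_n/E\}^\wedge$ is a bounded prism, $(p,E)$-completely flat over $\gs$. It is initial among bounded prisms $(A,EA)$ with a $\delta$-map from $P$ sending each $v_i$ into $EA$ \cite[Proposition 3.13]{BS22}.
\item[(F3)] Every object of $\site$ has a cover that receives a morphism from $\gs$; see \cite[Example 2.6]{BS23} and \cite[Proposition 5.0.16]{DL}.
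\item[(F4)] Finite projective $\overline A[1/p]$-modules satisfy descent for $p$-completely faithfully flat maps, and their \v Cech complexes for such maps are exact in positive degrees; see \cite[Theorem 7.8]{Mat22} and \cite[Theorem 2.2]{BS23}.
\end{enumerate}

\begin{construction}\label{nerve}
A morphism $\gs\to A$ in $\site$ amounts to a lift $x\in A$ of $\pi$ with $\delta(x)=0$ if $\ast=\emptyset$. By (F1), it amounts to a lift $m\in M_A$ of $\pi$ with $\dl(m)=0$ if $\ast=\log$. Given one such morphism, the others are therefore the elements $x+v$, resp.\ $(1+v)m$, where $v\in I$ satisfies $\delta(x+v)=0$, resp.\ $\delta(1+v)=0$.

Accordingly, give $P=\gs[v_1,\dots,v_n]^\wedge$ the $\delta$-structure with $\delta(u+v_i)=0$, resp.\ $\delta(1+v_i)=0$. By (F2), the coproduct of $n+1$ copies of $\gs$ is
\[\gs^n=P\{v_1/E,\dots,v_n/E\}^\wedge,\]
with the chart $1\mapsto u$ in the log case. Its structure maps $q_0,\dots,q_n\colon\gs\to\gs^n$ send $u$ to $u_0=u$ and to $u_i=u+v_i$, resp.\ $u_i=u(1+v_i)$. In both cases
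\begin{equation}\label{phiv}
\varphi(v_i)\in v_iP .
\end{equation}
\end{construction}

\begin{notation}
Put $D^n=\gs^n/E$ and $R^n=D^n[1/p]$. By (F2), $D^n$ is a $p$-complete and $p$-torsion free $\ok$-algebra. Each $E(u_i)$ generates the ideal of the prism $\gs^n$ \cite[Lemma 3.5]{BS22}. Let $X_i\in D^n$ and $T_i\in(D^n)^\times$ be the images of $v_i/E(u_0)$ and $E(u_i)/E(u_0)$. Taylor's formula for $E$ gives
\begin{equation}\label{TX}
T_i=1+aX_i\qquad(1\le i\le n).
\end{equation}
By definition $T_0=1$, and the $\ok$-algebra map $D^n\to D^m$ induced by $f\colon[n]\to[m]$ acts by
\begin{equation}\label{cosimp}
T_i\longmapsto T_{f(i)}/T_{f(0)}.
\end{equation}
We write $d_i$ for the face maps and $s_i$ for the degeneracy maps. For $n=1$ we drop the index from $X_1$ and $T_1$.
\end{notation}

\subsection{Galois points}

Let $J=\ker\theta\subset\ainf$. The $\oc$-module $J/J^2$ is free on $\iota(E)$. Define $\eta\colon G_K\to\oc^\times$ by $g(\iota(E))=\eta(g)\,\iota(E)$ in $J/J^2$.

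\begin{lemma}\label{cocycle}
There is $z\in C^\times$ such that
\begin{equation}\label{eta}
\eta(g)=\chi(g)\,g(z)/z\qquad(g\in G_K).
\end{equation}
Every neighbourhood of $1$ in $C$ contains infinitely many values of $\eta$.
\end{lemma}

\begin{proof}
Let $\epsilon=(1,\zeta_p,\dots)\in\oc^\flat$ and $\mu=[\epsilon]-1$. Since $\mu/([\epsilon^{1/p}]-1)$ generates $J$, the class of $\mu$ in $J/J^2$ is nonzero, and $G_K$ acts on it by $\chi$. Writing $\iota(E)=z\mu$ in $(J/J^2)[1/p]\simeq C(1)$ gives \eqref{eta}. In particular $\eta$ is continuous. It is not identically $1$ on any open subgroup, because $C(1)$ has no nonzero vector fixed by an open subgroup \cite[\S3.3]{Tat67}. So $1$ is an accumulation point of its values.
\end{proof}

For $g_0,\dots,g_n\in G_K$, the morphisms $g_i\iota\colon\gs\to\ainf$ define a morphism
\[\iota_{g_0,\dots,g_n}\colon\gs^n\to\ainf.\]
Modulo $E$ it is an $\ok$-algebra map $D^n\to\oc$, and by the definition of $\eta$ it acts by
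\begin{equation}\label{points}
T_i\longmapsto\eta(g_i)/\eta(g_0).
\end{equation}

\subsection{The rings $D^n$}

\begin{prop}\label{pd}
The elements $X^{[\bk]}=\prod_iX_i^{k_i}/k_i!$, for $\bk\in\bN^n$, lie in $D^n$. Every element of $D^n$ is uniquely a sum $\sum_\bk c_\bk X^{[\bk]}$ with $c_\bk\in\ok$ tending to $0$.
\end{prop}

\begin{proof}
\emph{Step 1: existence.} Fix $i$ and put $y_j=\delta^j(v_i/E)\in\gs^n$. We claim that $\varphi^m(y_j)$ vanishes in $D^n$ for all $m\ge1$ and $j\ge0$. By \eqref{phiv},
\[\varphi^m(E)\,\varphi^m(y_0)=\varphi^m(v_i)\in v_i\gs^n\subset E\gs^n.\]
As $E$ is Eisenstein, the image of $\varphi^m(E)$ in $\ok$ is $p$ times a unit. Since $D^n$ is $p$-torsion free, the claim holds for $j=0$. It follows for all $j$ from the identity $p\,\varphi^m(y_{j+1})=\varphi^{m+1}(y_j)-\varphi^m(y_j)^p$.

Taking $m=1$, we get $py_{j+1}=-y_j^p$ in $D^n$. So $y_j$ maps to $\pm X_i^{p^j}/p^{1+p+\dots+p^{j-1}}$, which is a $\bZ_p^\times$-multiple of $X_i^{p^j}/(p^j)!$. The $\ok$-algebra generated by these elements, for all $i$ and $j$, is the $\ok$-span of the $X^{[\bk]}$. It surjects onto $D^n/p$, because $\gs^n/(p,E)$ is generated over $P$ by the $\delta^j(v_i/E)$, and $P\to D^n$ factors through $P/(E,v_1,\dots,v_n)=\ok$. As $D^n$ is $p$-complete, every element has an expansion.

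\emph{Step 2: uniqueness.} Suppose that $f=\sum c_\bk X^{[\bk]}$ is zero in $D^n$. Since $p^k/k!\in\bZ_p$, the power series $f$ converges on $(p\oc)^n$. Let $Z$ be the set of elements of $p\oc$ of the form $(\eta(g)-1)/a$. It is infinite by Lemma \ref{cocycle}. Applying the maps $\iota_{1,g_1,\dots,g_n}$ and using \eqref{TX} and \eqref{points}, we see that $f$ vanishes on $Z^n$. A nonzero power series converging on a closed disc has finitely many zeros there (Strassmann's theorem). Applying this one variable at a time shows that all $c_\bk$ are zero.
\end{proof}

Thus $R^n$ is a Banach $K$-algebra in which $K[T_1,\dots,T_n]$ is dense, and it embeds in $K[[T_1-1,\dots,T_n-1]]$. By continuity, the face maps are the substitutions \eqref{cosimp}, and the maps \eqref{points} are evaluations of convergent series.

\section{Stratifications and their cohomology}\label{secstrat}

In this section $\bM$ is a crystal on $\site$. We put $M=\bM(\gs)$, a finite dimensional $K$-vector space.

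\subsection{Crystals as endomorphisms}

Call a matrix or endomorphism $\Theta$ over $K$ \emph{small} if its eigenvalues lie in $\bZ+a^{-1}\fm$. For any $d\times d$ matrix $\Theta$ over $K$, consider the formal series
\[
T^\Theta=\exp(\Theta\log T)=\sum_{n\ge0}\binom{\Theta}{n}(T-1)^n=\sum_{n\ge0}\Pi_n\,X^{[n]},\qquad \Pi_n=\prod_{i=0}^{n-1}(a\Theta-ai).
\]

\begin{lemma}\label{small}
The series $T^\Theta$ lies in $\GL_d(R^1)$ if and only if $\Theta$ is small.
\end{lemma}

\begin{proof}
By Proposition \ref{pd}, $T^\Theta$ has entries in $R^1$ if and only if $\Pi_n\to0$. If an eigenvalue $\lambda$ lies outside $\bZ+a^{-1}\fm$, then $|a\lambda-ai|\ge1$ for all $i\in\bZ$, so $\Pi_n\not\to0$.

Suppose that $\Theta$ is small. Then $a\Theta$ has integral eigenvalues, so after conjugation it has entries in $\ok$. The eigenvalues of $\Pi_p$ lie in $\fm$, whence $\Pi_p^d\equiv0\bmod\pi$. Any $pd$ consecutive factors $a\Theta-ai$ have product congruent to $\Pi_p^d$ modulo $p$. Hence $\Pi_n\to0$. The same applies to $-\Theta$, which gives the inverse of $T^\Theta$.
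\end{proof}

\begin{prop}\label{classify}
The category $\Vect(\site)$ is equivalent to the category of finite dimensional $K$-vector spaces with a small endomorphism, by a functor $\bM\mapsto(M,\Theta)$. If $\be$ is a basis of $M$, written as a row, then the matrix of $\Theta$ is characterized by
\[q_1^*\be=q_0^*\be\cdot T^\Theta\quad\text{in }\bM(\gs^1).\]
\end{prop}

\begin{proof}
By (F3) and (F4), crystals are equivalent to stratifications with respect to $R^\bullet$. In a basis $\be$, a stratification is a matrix $F\in\GL_d(R^1)$, defined by $q_1^*\be=q_0^*\be\cdot F$. By \eqref{cosimp}, the cocycle condition reads
\begin{equation}\label{mult}
F(T_2)=F(T_1)\,F(T_2/T_1).
\end{equation}
Equivalently, $F(TT')=F(T)F(T')$ as formal series. This forces $F(1)=1$. Differentiating in $T'$ at $T'=1$ gives $T\,dF/dT=F\Theta$, where $\Theta=(dF/dT)(1)$. Hence $F=T^\Theta$. Conversely, every $T^\Theta$ satisfies \eqref{mult}, and Lemma \ref{small} says which of them lie in $\GL_d(R^1)$. Finally, a matrix over $K$ intertwines $T^\Theta$ and $T^{\Theta'}$ if and only if it intertwines $\Theta$ and $\Theta'$.
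\end{proof}

\subsection{Vanishing of higher cohomology}

Put $N^n=\bM(\gs^n)$. By (F4), $\bM$ has no higher cohomology on any object of the site. So by (F3), the \v Cech complex $N^\bullet$ computes $\RG(\site,\bM)$.

\begin{prop}\label{vanishing}
We have $\rH^i(N^\bullet)=0$ for $i\ge2$.
\end{prop}

\begin{proof}
Let $\widetilde N^n=N^{n+1}$ for $n\ge0$, with the differential $\widetilde d=\sum_{i=0}^{n+1}(-1)^id_i$, which omits the last face. The cosimplicial identities give
\[s_{n+1}\widetilde d-\widetilde d\,s_n=(-1)^{n+1}\quad\text{on }\widetilde N^n\quad(n\ge1),\]
so $\widetilde N^\bullet$ is exact in positive degrees. They also show that the last faces $d_{n+1}\colon N^n\to\widetilde N^n$ form a map of complexes. By the crystal property, these faces identify $\widetilde N^n$ with $N^n\otimes_{R^n}R^{n+1}$.

By Proposition \ref{pd}, the elements of $R^{n+1}$ are the sums $\sum_kr_kX_{n+1}^{[k]}$ with $r_k\in R^n$ tending to $0$. Consider the continuous $R^n$-linear derivation
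\[\nabla=T_{n+1}\frac{\partial}{\partial T_{n+1}}=a^{-1}T_{n+1}\frac{\partial}{\partial X_{n+1}}\colon R^{n+1}\to R^{n+1}.\]
The operator $\partial/\partial X_{n+1}$ sends $X_{n+1}^{[k]}$ to $X_{n+1}^{[k-1]}$, and $a^{-1}T_{n+1}$ is a unit. So $\nabla$ is surjective, with kernel $R^n$.

For $0\le i\le n+1$, the face $d_i\colon R^{n+1}\to R^{n+2}$ maps $R^n$ into $R^{n+1}$. It sends $T_{n+1}$ to $T_{n+2}$ if $i>0$, and to $T_{n+2}/T_1$ if $i=0$. Thus the continuous derivations $\nabla d_i$ and $d_i\nabla$ both kill $R^n$ and agree on $T_{n+1}$, so they are equal. We obtain an exact sequence of complexes
\[0\to N^\bullet\to\widetilde N^\bullet\xrightarrow{\,1\otimes\nabla\,}\widetilde N^\bullet\to0,\]
and its long exact sequence proves the proposition.
\end{proof}

\section{Crystals on the perfect sites}\label{secperf}

In this section we show that crystals on either perfect site are $C$-representations. Since $p$ is inverted, we can pass to perfectoid Tate algebras, where the log structure is easy to control.

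Let $\cP$ be the category of perfectoid Tate $K$-algebras, including the zero ring, with continuous $K$-algebra maps. Recall that $A\mapsto\overline A$ is an equivalence from perfect prisms to perfectoid rings, with inverse $R\mapsto\rW(R^\flat)$ \cite[Theorem 3.10]{BS22}. If $R$ is a perfectoid $\ok$-algebra then $R[1/p]\in\cP$, and if $S\in\cP$ then $S^\circ$ is perfectoid; see \cite[Lemmas 3.20 and 3.21]{BMS18} and \cite[\S2.1.3]{CS24}. Put $A_S=\rW((S^\circ)^\flat)$.

\begin{lemma}\label{adjoint}
For $S\in\cP$, the prism $A_S$ underlies an object of $\psite$ such that
\[\Hom(A,A_S)=\Hom_\cP(\overline A[1/p],S)\qquad\text{for all }A\in\psite.\]
For $S=C$ one can take the Fontaine prism.
\end{lemma}

\begin{proof}
For $\ast=\emptyset$, both sides equal $\Hom_{\ok}(\overline A,S^\circ)$. Let $\ast=\log$.

There is $b_S\in(S^\circ)^\flat$ with $b_S^\sharp=r_S\pi$ for a unit $r_S$ of $S^\circ$. Indeed, if $\pi^2\mid p$, take any $b_S$ with $b_S^\sharp\equiv\pi\bmod p$. Otherwise $\pi$ is a unit multiple of $p$, and some unit multiple of $p$ in a perfectoid ring has a compatible system of $p$-power roots \cite[Lemma 3.9]{BMS18}. For $S=C$, take $b_S=\pi^\flat$. Give $A_S$ the log structure generated by a section $m_S$ with $\alpha(m_S)=[b_S]$ and $\dl(m_S)=0$, whose reduction is identified with $r_S\cdot\pi$.

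Every perfect object $A$ has a chart of the same shape. To see this, choose $m_0\in M_A$ lifting $\pi$, and put
\[c=1+p\,\dl(m_0),\qquad w_0=\prod_{n\ge1}\varphi^{-n}(c)^{-p^{n-1}}.\]
The product converges $p$-adically, and $\varphi(w_0)/w_0^p=c^{-1}$. As $1+p\,\dl$ is multiplicative and $A$ is $p$-torsion free, $m=w_0m_0$ satisfies $\dl(m)=0$. Then $\delta(\alpha(m))=0$, so $\alpha(m)$ is a Teichm\"uller lift $[b]$. The reduction of $m$ is $r\cdot\pi$ for some $r\in\overline A^\times$, and $b^\sharp=r\pi$.

It remains to show that a map of prisms $f\colon A\to A_S$ over $\ok$ extends uniquely to the log structures. By (F1), an extension is given by $m\mapsto wm_S$, where the unit $w\in A_S^\times$ satisfies
\[\delta(w)=0,\qquad w[b_S]=[f(b)],\qquad \overline w\,r_S=f(r).\]
The first condition says that $w=[\beta]$ is a Teichm\"uller lift. Since $\pi$ is invertible in $S$, the element $b_S$ is invertible in $S^\flat$, and the second condition forces $\beta=f(b)/b_S$. For this $\beta$ we have $\beta^\sharp=f(r)/r_S\in(S^\circ)^\times$. So $\beta$ is a unit of $(S^\circ)^\flat$, and the third condition holds.
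\end{proof}

\begin{theorem}\label{perfect}
The functor $\bM\mapsto W(\bM)$ is an equivalence $\Vect(\psite)\simeq\Rep_{G_K}(C)$.
\end{theorem}

\begin{proof}
By Lemma \ref{adjoint}, $S\mapsto A_S$ is right adjoint to $A\mapsto\overline A[1/p]$. The unit and the counit of this adjunction induce isomorphisms on the rings $\overline A[1/p]$ and $S$. Hence $\bM\mapsto(\bM(A_S))_S$ is an equivalence
\[\Vect(\psite)\simeq\varprojlim_{S\in\cP}\Vect(S).\]

The coproduct of $S$ and $C$ in $\cP$ is the completion of $S\otimes_K\overline K$ for the spectral norm. It is a pro-\'etale $G_K$-torsor over $S$. Finite projective modules over perfectoid Tate rings descend along such covers \cite[Lemma 17.1.8]{SW20}. So the limit is the category of descent data on the \v Cech nerve of $C$, whose $n$-th term is the ring of continuous functions $G_K^n\to C$. Such a descent datum is a continuous semilinear $G_K$-action on a finite dimensional $C$-vector space.
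\end{proof}

\section{The Sen operator of a crystal}\label{secsen}

In this section we prove Theorem \ref{main}.

\subsection{Classical Sen theory}

The Sen operator $\Theta_W$ is $C$-linear and functorial in $W$. It is compatible with tensor products and duals, and it does not change when $K$ is replaced by a finite extension. We use the following properties.

\begin{theorem}[Sen {\cite[Theorems 4--7]{Sen80}}]\label{sen}
Let $W,W'\in\Rep_{G_K}(C)$.
\begin{enumerate}
\item Let $\bff$ be a basis of $W$ and $\Theta$ a matrix over $K$. If $g(\bff)=\bff\exp(\Theta\log\chi(g))$ for all $g$ in an open subgroup of $G_K$, then $\Theta$ is the matrix of $\Theta_W$ in the basis $\bff$.
\item In some basis of $W$, the matrix of $\Theta_W$ has entries in $K$.
\item $\Hom_{G_K}(W,W')\otimes_KC$ is the space of $C$-linear maps that intertwine $\Theta_W$ and $\Theta_{W'}$.
\item If $(W,\Theta_W)\simeq(W',\Theta_{W'})$ over $C$, then $W\simeq W'$ as representations.
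\end{enumerate}
\end{theorem}

The next lemma is also classical.

\begin{lemma}\label{galvan}
For $W\in\Rep_{G_K}(C)$ and $i\ge2$, we have $\rH^i(G_K,W)=0$.
\end{lemma}

\begin{proof}
Restriction to an open subgroup is injective on cohomology, so we may assume that $K(\mu_{p^\infty})/K$ is totally ramified with group $\Gamma\simeq\bZ_p$. Let $H=\ker\chi$. Then $W\simeq C^d$ as an $H$-representation \cite[Proposition 4]{Sen80}, and $\rH^j(H,C)=0$ for $j>0$ \cite[Proposition 10]{Tat67}. The cochain complex of $H$ is therefore a complex of Banach spaces which is exact, hence strictly exact, in positive degrees. Hochschild--Serre gives $\rH^i(G_K,W)=\rH^i(\Gamma,W^H)$. These groups are computed by the two-term complex $\gamma-1\colon W^H\to W^H$, where $\gamma$ generates $\Gamma$.
\end{proof}

\subsection{The change of basis}

Let $\bM\in\Vect(\site)$ correspond to $(M,\Theta)$, and let $\be$ be a basis of $M$. The morphism $\iota$ identifies $W(\bM)$ with $M\otimes_KC$. Pulling back the relation $q_1^*\be=q_0^*\be\cdot T^\Theta$ along $\iota_{1,g}$, we get
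\begin{equation}\label{action}
g(\be)=\be\cdot\eta(g)^\Theta\qquad(g\in G_K).
\end{equation}
The series $\sum\Pi_nX^{[n]}$ converges uniformly in $g$, because each $X^{[n]}$ takes values in $\oc$. So the action is continuous.

\begin{prop}\label{senop}
The Sen operator of $W(\bM)=M\otimes_KC$ is $\Theta\otimes1$.
\end{prop}

\begin{proof}
Let $U=1+p^N\oc$, with $N$ so large that $y\mapsto y^\Theta=\exp(\Theta\log y)$ converges on $U$. It is a homomorphism $U\to\GL_d(C)$, and it is $G_K$-equivariant because $\Theta$ has entries in $K$.

Take $z$ as in \eqref{eta}. As $\overline K$ is dense in $C$, there is $z_0\in\overline K^\times$ such that $y=z/z_0$ lies in $U$. Let $g$ belong to the open subgroup defined by $g(z_0)=z_0$ and $\chi(g)\in U$. Then $\eta(g)=\chi(g)\,g(y)\,y^{-1}$, and all three factors lie in $U$. By \eqref{action}, the basis $\bff=\be\cdot y^{-\Theta}$ satisfies
\[g(\bff)=\be\cdot\eta(g)^\Theta\,g(y)^{-\Theta}=\be\cdot y^{-\Theta}\chi(g)^\Theta=\bff\cdot\chi(g)^\Theta.\]
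By Theorem \ref{sen}(1), the Sen operator has matrix $\Theta$ in the basis $\bff$. Since $y^{-\Theta}$ commutes with $\Theta$, it has the same matrix in the basis $\be$.
\end{proof}

\subsection{The equivalences}

\begin{theorem}\label{equiv}
The functor $\bM\mapsto W(\bM)$ is an equivalence $\Vect(\site)\simeq\Rep^{\ast\text{-}\mathrm{nHT}}_{G_K}(C)$.
\end{theorem}

\begin{proof}
By Propositions \ref{classify} and \ref{senop}, $W(\bM)$ lies in the target category. For two crystals, consider the $K$-linear map
\[\Hom\big((M,\Theta),(M',\Theta')\big)\to\Hom_{G_K}\big(W(\bM),W(\bM')\big).\]
After tensoring with $C$, both sides become the space of maps intertwining $\Theta\otimes1$ and $\Theta'\otimes1$, by Theorem \ref{sen}(3). So the functor is fully faithful.

Let $W$ be in the target category. By Theorem \ref{sen}(2), $\Theta_W$ has a matrix $\Theta$ over $K$, which is small by the assumption on the weights. Let $\bM$ be the crystal given by $(K^d,\Theta)$. Then $W(\bM)$ and $W$ have conjugate Sen operators, so they are isomorphic by Theorem \ref{sen}(4).
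\end{proof}

\begin{lemma}\label{exact}
On each of the four sites, a complex of crystals $0\to\bM_1\to\bM_2\to\bM_3\to0$ is exact if and only if its value on $\ainf$ is exact.
\end{lemma}

\begin{proof}
Suppose that the complex is exact. Its value on $\ainf$ is left exact, and a basis of $W(\bM_3)$ lifts to $\bM_2$ over some cover $\ainf\to B$. The $C$-algebra $\overline B[1/p]$ is nonzero, hence faithfully flat. So $W(\bM_2)\to W(\bM_3)$ is surjective.

Conversely, suppose that the value on $\ainf$ is exact. On $\site$, the value on $\gs$ is then a split exact sequence of $K$-vector spaces. So the complex is exact on every object that receives a morphism from $\gs$, and we conclude by (F3).

On $\psite$, it suffices to check exactness on each $A_S$. Every maximal ideal of $S$ is the kernel of a continuous map to a complete algebraically closed field $\Omega\in\cP$, and $\Omega$ receives a morphism from $C$. So the value on $A_S$ is a bounded complex of finite projective $S$-modules that is exact at every closed point. It is therefore exact.
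\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The functors in the top row are induced by forgetting the log structure and by restricting to perfect objects. These operations preserve the Fontaine prism with its $G_K$-action, so the diagram commutes. All the functors respect tensor products. The vertical ones are equivalences by Theorems \ref{perfect} and \ref{equiv}, and are exact in both directions by Lemma \ref{exact}. The bottom row consists of inclusions of full subcategories and an identity, which gives the assertions about the top row.
\end{proof}

\subsection{Comparison of cohomology}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $W=W(\bM)$. For $s\in N^n=\bM(\gs^n)$, put
\[\rho(s)(g_0,\dots,g_n)=\iota_{g_0,\dots,g_n}^*(s)\in W.\]
This function is $G_K$-equivariant. It is continuous, because by Proposition \ref{pd} and \eqref{points} it is a uniformly convergent sum of continuous functions. The construction commutes with the face maps. So $\rho$ is a $K$-linear map, natural in $\bM$, from $N^\bullet$ to the complex of continuous homogeneous cochains of $G_K$ with values in $W$. We show that it is a quasi-isomorphism.

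In degrees $i\ge2$, both sides have zero cohomology, by Proposition \ref{vanishing} and Lemma \ref{galvan}. In degree $0$, the map is $\Hom(\mathbf 1,\bM)\to\Hom_{G_K}(C,W)$, where $\mathbf 1$ is the unit crystal. It is bijective by Theorem \ref{equiv}.

In degree $1$, let $F=T^\Theta$ be the stratification of $\bM$ in a basis $\be$, and write $s\in N^1$ as $q_0^*\be\cdot\sigma$ with $\sigma$ a column over $R^1$. Then $s$ is a cocycle if and only if
\[\sigma(T_2)=\sigma(T_1)+F(T_1)\,\sigma(T_2/T_1),\]
that is, if and only if $\left(\begin{smallmatrix}F&\sigma\\0&1\end{smallmatrix}\right)$ satisfies \eqref{mult}. In this way cocycles give all extensions of $\mathbf 1$ by $\bM$, and changing the lift of $1$ changes $s$ by a coboundary. Thus $\rH^1(N^\bullet)=\Ext^1(\mathbf 1,\bM)$. By \eqref{action}, the associated extension of $C$ by $W$ has the cocycle $g\mapsto\be\cdot\sigma(\eta(g))=\rho(s)(1,g)$. So $\rH^1(\rho)$ is the map
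\[\Ext^1(\mathbf 1,\bM)\to\Ext^1_{G_K}(C,W)\]
induced by the functor $W(-)$. It is injective because this functor is fully faithful. The Sen weights of an extension of $C$ by $W$ are those of $W$ together with $0$, so every such extension lies in $\Rep^{\ast\text{-}\mathrm{nHT}}_{G_K}(C)$. By Theorem \ref{equiv} and Lemma \ref{exact}, it comes from an extension of crystals. Hence the map is also surjective.
\end{proof}

\begin{thebibliography}{GMW24}

\bibitem[AHLB]{AHLB} J. Ansch\"utz, B. Heuer and A.-C. Le Bras, \emph{v-vector bundles on $p$-adic fields and Sen theory via the Hodge--Tate stack}, arXiv:2211.08470.

\bibitem[BC16]{BC16} L. Berger and P. Colmez, \emph{Th\'eorie de Sen et vecteurs localement analytiques}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

\bibitem[BLa]{BLa} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BLb]{BLb} B. Bhatt and J. Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

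\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BS22]{BS22} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem[BS23]{BS23} B. Bhatt and P. Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. \textbf{11} (2023).

\bibitem[\v CS24]{CS24} K. \v Cesnavi\v cius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024).

\bibitem[DL]{DL} H. Du and T. Liu, \emph{A prismatic approach to $(\varphi,\hat G)$-modules and $F$-crystals}, J. Eur. Math. Soc. \textbf{28} (2026), 2581--2636. Numbering as in arXiv:2107.12240.

\bibitem[DLMS]{DLMS} H. Du, T. Liu, Y. S. Moon and K. Shimizu, \emph{Log prismatic $F$-crystals and purity}, arXiv:2404.19603.

\bibitem[Gao]{Gao} H. Gao, \emph{Hodge--Tate prismatic crystals and Sen theory}, arXiv:2201.10136.

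\bibitem[GMW]{GMW} H. Gao, Y. Min and Y. Wang, \emph{Hodge--Tate prismatic crystals and Sen theory}, arXiv:2311.07024.

\bibitem[GMW24]{GMW24} H. Gao, Y. Min and Y. Wang, \emph{Prismatic crystals and $p$-adic Riemann--Hilbert correspondence}, arXiv:2411.18780.

\bibitem[Kos]{Kos} T. Koshikawa, \emph{Logarithmic prismatic cohomology I}, arXiv:2007.14037.

\bibitem[Mat22]{Mat22} A. Mathew, \emph{Faithfully flat descent of almost perfect complexes in rigid geometry}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem[MW21]{MW21} Y. Min and Y. Wang, \emph{On the Hodge--Tate crystals over $\ok$}, arXiv:2112.10140.

\bibitem[MW22]{MW22} Y. Min and Y. Wang, \emph{Hodge--Tate crystals on the logarithmic prismatic sites of semi-stable formal schemes}, arXiv:2205.08895.

\bibitem[SW20]{SW20} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. \textbf{207}, Princeton University Press, 2020.

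\bibitem[Sen80]{Sen80} S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. \textbf{62} (1980), 89--116.

\bibitem[Tat67]{Tat67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Tia23]{Tia23} Y. Tian, \emph{Finiteness and duality for the cohomology of prismatic crystals}, J. Reine Angew. Math. \textbf{800} (2023).

\end{thebibliography}

\end{document}
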